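\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MS}{\mathbf{M}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Sig}{\operatorname{Sig}}

\begin{document}

\title{On characteristic numbers of String manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
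Han-Huang determined the Pontryagin numbers of String manifolds at dimension $24$. We treat all dimensions. If a system of Pontryagin numbers makes the twisted $\Ah$-genera and the characteristic numbers of $BString$ integral, then $24$ times this system belongs to a String manifold, and the constant $24$ is optimal. Away from the prime $2$ we find all the relations: beyond index theory they form an explicit independent family of mod $3$ congruences on twisted Witten genera. At the prime $2$ we show that index theory alone misses relations of unbounded order. We also prove a conjecture of Han-Huang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be a closed String manifold of dimension $n=4m$, with tangential Pontryagin roots $\pm z_i$. Its Pontryagin numbers involving $p_1$ vanish, and the others obey two kinds of integrality conditions. Call an integral polynomial $E$ in the exterior powers of $T=T_{\mathbb C}M$ a \emph{tensor bundle}. By the index theorem, the twisted genus
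\[
\Ah(M,E)=\Big\langle \prod_i\frac{z_i/2}{\sinh(z_i/2)}\,{\rm ch}(E),[M]\Big\rangle
\]
is an integer. Also, every class in $H^n(BString;\Z)$ is rationally a polynomial in the Pontryagin classes, and takes an integral value on $M$.

For unitary and Spin manifolds, Hattori \cite{Hat} and Stong \cite{St66} proved that $K$-theory and $KO$-theory account for all relations among the Chern or Pontryagin numbers. The String case is different. At dimension $24$ there is the congruence
\begin{equation}\label{teq}
24~|~\Ah(M,T),
\end{equation}
observed by Teichner and proved by Mahowald-Hopkins \cite{MH} through topological modular forms. Han-Huang \cite[Theorem 1]{HH} showed that
\begin{equation}\label{kappa}
\big(\Ah(-),\ \tfrac1{24}\Ah(-,T),\ \Ah(-,\wedge^2),\ \tfrac18\Sig(-)\big):\Omega_{24}^{String}\longrightarrow\Z^4
\end{equation}
is an isomorphism, and gave a basis $M_1,\dots,M_4$. Related results in low dimensions are in \cite{HH2,WW}.

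In general dimensions, Hovey \cite{Hov} and McTague \cite{McT} described String cobordism with $6$ inverted. At the prime $3$, Hovey-Ravenel \cite{HR} proved that the Adams-Novikov spectral sequence of $MString$ collapses after two differentials; see also \cite{LMR}. At the prime $2$ there are the splitting of $bo\wedge MString$ by Davis \cite{Dav} and the $K(2)$-local results of Laures-Schuster \cite{LS} and Tokic \cite{Tok}. The image of the Witten genus is known, because $\Omega_*^{String}\to\pi_*tmf$ is onto (Hopkins-Mahowald, Devalapurkar \cite{Dev}). To our knowledge, no theorem of Hattori-Stong type for String manifolds was available at $2$ or $3$. This paper supplies one.

\subsection{Pontryagin numbers of String cobordism at all dimensions}
Put $\Omega_n^\Q=\Omega_n^{String}\otimes\Q$. An element of it is an arbitrary assignment of rational numbers to the monomials of degree $n$ in $p_2,p_3,\dots$. Consider the lattices
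\[
\begin{split}
\cK_n&=\{x\in\Omega_n^\Q~|~\Ah(x,E)\in\Z\text{ for all tensor bundles }E\},\\
\cI_n&=\{x\in\cK_n~|~\langle c,x\rangle\in\Z\text{ for all }c\in H^n(BString;\Z)\},\\
\cL_n&=\Omega_n^{String}/{\rm torsion}.
\end{split}
\]

\begin{theorem}\label{mainthm}
For every $n$,
\[
24\,\cI_n\subseteq\cL_n\subseteq\cI_n.
\]
No smaller positive integer can replace $24$.
\end{theorem}

Passing to dual lattices gives a counterpart of \cite[Corollary 2]{HH} in all dimensions.

\begin{corollary}\label{dualcor}
Let $P$ be a rational Pontryagin polynomial of degree $n$ which is integral on all closed String $n$-manifolds. There are a tensor bundle $E$ and a class $c\in H^n(BString;\Z)$ such that $24P(M)=\Ah(M,E)+\langle c,[M]\rangle$ for all such $M$.
\end{corollary}

\subsection{Odd primary relations}
Away from $2$ we determine $\cL_n$ exactly. Let $\sigma$ and $\wp=-(\log\sigma)''$ be the Weierstrass functions, normalized by
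\[
\wp(z)=z^{-2}+\frac{E_4}{240}z^2-\frac{E_6}{6048}z^4+\cdots,
\]
and put $\omega(z)=4/\wp'(z)^2=z^6+\cdots$. Throughout, $J$ denotes a possibly empty partition \emph{with all parts at least $2$}, and $|J|$ is the sum of its parts. Writing $e_k$ for the elementary symmetric functions, define the twisted Witten genus
\[
W_J(x)=\Big\langle\prod_i\frac{z_i}{\sigma(z_i)}\cdot\prod_{j\in J}e_{3j}\big(\omega(z_1),\omega(z_2),\dots\big),\ x\Big\rangle .
\]
It is a modular form of weight $n/2-18|J|$, and $W_\emptyset=W$ is the Witten genus. If $n=36|J|+24k$, let $w_{J,k}(x)$ be the coefficient of $\Delta^k$ when $W_J(x)$ is written as a polynomial in $E_4^3$ and $\Delta$.

\begin{theorem}\label{oddthm}
The numbers $w_{J,k}(x)$ are $3$-integral for $x\in\cK_n$. Their reductions mod $3$ give an exact sequence
\[
0\longrightarrow\cL_n[\tfrac12]\longrightarrow\cK_n[\tfrac12]\longrightarrow\bigoplus_{\substack{36|J|+24k=n\\ k>0,\ 3\nmid k}}\Z/3\longrightarrow0 .
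\]
\end{theorem}

For $n=24$ this is the $3$-primary part of (\ref{teq}). The first congruence with $J\neq\emptyset$ occurs at dimension $96$. The proof also computes the $3$-torsion.

\begin{corollary}\label{torcor}
The $3$-torsion subgroups of $\Omega_n^{String}$ and of $\bigoplus_J\pi_{n-36|J|}tmf$ are isomorphic, for every integer $n$.
\end{corollary}

\subsection{$2$-primary relations beyond index theory}
One might expect Theorem \ref{mainthm} to hold with $\cK_n$ in place of $\cI_n$. This fails for every constant.

\begin{theorem}\label{unbthm}
There is an explicit $\lambda\in\cK_{40}$ such that $\lambda^k$ has order $4^k$ in $\cK_{40k}/\cI_{40k}$ for all $k\geq1$.
\end{theorem}

\subsection{Discussions on a conjecture of Han-Huang}
Teichner asked for a geometric proof of (\ref{teq}), and Zhang suggested writing $\frac1{24}\Ah(M,T)$ as an integral combination of indices. As an obstruction to this, Han-Huang \cite[Conjecture 8]{HH} conjectured that the $\Ah$-genus and the signature of $M_1$, twisted by any $T^i\otimes\wedge^j\otimes S^k$, are divisible by $24$.

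\begin{theorem}\label{conjthm}
For every tensor bundle $E$, both $\Ah(M_1,E)$ and $\Sig(M_1,E)$ are divisible by $24$. Moreover $\cK_{24}=\cI_{24}$, and $\cK_{24}/\cL_{24}\cong\Z/24$ is generated by $M_1/24$.
\end{theorem}

Our results fall short of a complete description of $\cL_n$ in one respect. The $2$-primary part of $\cI_n/\cL_n$ is killed by $8$, but we do not determine it for general $n$.

\subsection{Organization of the paper}
Section \ref{proofsec} derives the theorems from three propositions. These are proved in Section \ref{classsec} (two explicit classes), Section \ref{twosec} (the prime $2$) and Section \ref{threesec} (the prime $3$). Appendix \ref{app} states the known results (A1)--(A5) on $MString$ and $tmf$ that we use.

\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\section{Proof of Theorem \ref{mainthm}, \ref{oddthm}, \ref{unbthm} and \ref{conjthm}}\label{proofsec}
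Write $\MS=MString$. For a spectrum $Z$ and a ring spectrum $R$, call $y\in\pi_nZ\otimes\Q$ \emph{$R$-integral} if its image in $R_nZ\otimes\Q$ comes from $R_nZ$. Equivalently, its image in $R_n(Z;\Q/\Z)$ is zero. Call $y$ \emph{integral} if it comes from $\pi_nZ$.

For each prime $p$ let $X_p$ be the finite $p$-local complex of (A1) or (A3). Its cells are even dimensional, and their number is $8$, $3$ or $1$ according as $p=2$, $p=3$ or $p\geq5$. Put $Z_p=\MS\wedge X_p\wedge DX_p$, where $D$ is Spanier-Whitehead duality.

\begin{proposition}\label{classprop}
We have $\delta:=-M_1/24\in\cI_{24}$ and $W(\delta)=\Delta$. There are $\lambda\in\cK_{40}$ with $4\lambda\in\cI_{40}$, and a ring homomorphism $\psi:\Omega_*^\Q\to\Q$, such that $\psi(\cI_*)\subseteq\Z_{(2)}$ and $\psi(\lambda)=9/4$.
\end{proposition}

\begin{proposition}\label{twoprop}
An element of $\pi_*Z_2\otimes\Q$ which is both $K$-integral and $H\Z$-integral is integral.
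\end{proposition}

At the prime $3$ write $\Ext(-)=\Ext_{BP_*BP}(BP_*,-)$. Let $\alpha\in\Ext^{1,4}(BP_*)$ and $\beta\in\Ext^{2,12}(BP_*)$ be the usual generators, and put $\EE(-)=\beta^{-1}\Ext(-)$.

\begin{proposition}\label{threeprop}
Localize at $3$. The $W_J$ extend to a comodule map
\[
f:BP_*\MS\longrightarrow\bigoplus_J\Sigma^{36|J|}BP_*tmf
\]
which is an isomorphism on $\EE$. This isomorphism takes multiplication by $\delta$ to multiplication by $\Delta$. Multiplication by $\beta$ on $\Ext^s(BP_*\MS)$ is onto for $s=0$ and bijective for $s>0$.
\end{proposition}

\begin{lemma}\label{Klemma}
Every $x\in\cK_n$ is $K$-integral.
\end{lemma}
\begin{proof}
By the Thom isomorphism the obstruction is an element $\bar x$ of $K_0(BString;\Q/\Z)$. It pairs to zero with all polynomials in the exterior powers of the universal bundle, since normal and tangential exterior powers generate the same ring. Replace $\bar x$ by its $p$-primary part. The fibre $K(\Z,3)$ of $BString\to BSpin$ is acyclic for mod $p$ $K$-theory \cite{AH}. So we may replace $BString$ by $BSpin$, and by $BSO$ if $p$ is odd.

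Now $\bar x$ lifts to some $BG$ with $G=Spin(2l+1)$ or $SO(2l+1)$ respectively. By the completion theorem \cite{AS}, $K_0(BG;\Q/\Z)$ embeds in ${\rm Hom}(R(G),\Q/\Z)$. Exterior powers generate $R(SO(2l+1))$, which settles odd $p$. For $p=2$, let the lift have order $2^r$ and push it to $BSpin(2l+2r+1)$. The only additional ring generator is the spinor representation. Its restriction to $Spin(2l+1)$ is divisible by $2^r$, so the pushed class is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $x\in\cI_n$, and let $y\in\pi_nZ_p\otimes\Q$ be its image under the unit $S\to X_p\wedge DX_p$. Then $y$ is $H\Z$-integral, and it is $K$-integral by Lemma \ref{Klemma}. For $p=2$ it is integral by Proposition \ref{twoprop}. For odd $p$, the spectrum $Z_p$ is a wedge of suspensions of $BP$ by (A1). The Hattori-Stong theorem says that $\pi_*BP\to K_*BP$ is split injective, so $y$ is again integral.

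The composite of the unit with the evaluation $X_p\wedge DX_p\to S$ is the Euler characteristic of $X_p$, which divides $24$. Hence $24x\in\cL_n\otimes\Z_{(p)}$ for all $p$, that is, $24x\in\cL_n$. Finally $\delta\in\cI_{24}$ has order $24$ modulo $\cL_{24}$, because $M_1$ is part of a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oddthm} and Corollary \ref{torcor}]
At odd primes the last proof used only $x\in\cK_n$. Thus $\cL_n$ and $\cK_n$ agree at $p\geq5$. Localize at $3$.

Consider the Adams-Novikov spectral sequence of $\MS$. Since $BP_*\MS$ is torsion free, $E_2^{0,n}$ consists of the $BP$-integral elements of $\Omega_n^\Q$. These lie in $\cK_n$. Conversely, an element of $\cK_n$ becomes integral in $\MS\wedge X_3$ by the Hattori-Stong theorem, and $BP_*\MS\to BP_*(\MS\wedge X_3)$ is additively split injective. So $E_2^{0,n}=\cK_n$, and $\cL_n$ is its subgroup of permanent cycles.

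Let $\cR_n=\EE^{0,n}(BP_*\MS)$. By Proposition \ref{threeprop} and (A5), the $W_J(x)$ are $3$-integral, and the natural map
\begin{equation}\label{Req}
\cK_n\longrightarrow\cR_n\cong\bigoplus_{36|J|+24k=n}\Z/3
\end{equation}
is onto with components $w_{J,k}$. The ring $\cR$ is free over $\F_3[\delta]$ on generators of degrees $36|J|$. The lines of positive filtration in $E_2$ are $\beta^j\cR$ and $\alpha\beta^j\cR$. By sparseness, only the $d_r$ with $r\equiv1\bmod4$ can be nonzero.

Write $d_5x=\alpha\beta^2\,\Theta(x)$ for $x\in\cK_n$. Since $\beta$ acts injectively in positive filtration, $\Theta$ descends to a derivation of $\cR$ of degree $-24$. Since $\alpha^2=0$, the differential $d_5$ vanishes on odd lines. Comparison with $tmf$ gives
\[
\Theta(\delta)=\pm1,\qquad d_9(\alpha\delta^2)=\pm\beta^5 .
\]

We claim that $\Theta=0$ on $\cR_{36l}$, by induction on $l$. For $x\in\cR_{36l}$, the degrees of the generators force $\Theta(x)=\delta^2c$ with $c\in\cR_{36(l-2)}$. By induction $\beta^2c$ survives to $E_9$. On positive even lines $d_9$ is zero, because it would lower degree in $\cR$ by $44$, while $\cR$ lives in degrees divisible by $12$. Now $\alpha\delta^2\cdot\beta^2c=0$ in $E_9$, and applying $d_9$ gives $\beta^7c=0$ in $E_9$. Even lines receive no $d_5$, so $c=0$. This proves the claim.

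For $n\equiv24\bmod36$ we have $\cR_n=\delta\cR_{n-24}$, and for $n\equiv12\bmod36$ we have $\cR_n=\delta^2\cR_{n-48}$. By the claim, $\Theta$ is injective on $\cR_n$ in both cases.

For $j\geq2$ we have $E_9^{2j+1}=\alpha\beta^j(\cR/\Theta\cR)$, and $\beta$ acts injectively on these lines. Hence $d_9$ vanishes on the zero line as well. So $\beta$ still acts injectively on the odd lines $s\geq5$ of $E_{10}$. But $\beta^5=0$ in $E_{10}$, so these lines are zero. Therefore $x\in\cK_n$ is a permanent cycle if and only if $\Theta(x)=0$. Thus $\cL_n$ is the kernel of (\ref{Req}) for $n\equiv12,24\bmod36$, and $\cL_n=\cK_n$ otherwise. This is Theorem \ref{oddthm}.

The free generators of $\cR$ lift to permanent cycles. So the part of $E_\infty$ in positive filtration is a sum of copies of that of $tmf$, shifted by $36|J|$. It is the associated graded group of the $3$-torsion, which is elementary by (A1). The corollary follows.
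\end{proof}

\begin{proof}[Proof of Theorem \ref{unbthm}]
By the product formulas $\cK_*$ and $\cI_*$ are rings. So $\lambda^k\in\cK_{40k}$ and $4^k\lambda^k\in\cI_{40k}$. If $a\lambda^k\in\cI_{40k}$ for an integer $a$, then $a(9/4)^k\in\Z_{(2)}$ by Proposition \ref{classprop}. Hence $4^k~|~a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conjthm}]
Put $u_i=e^{z_i}+e^{-z_i}-2$. The Chern characters of tensor bundles are exactly the integral symmetric polynomials in the $u_i$. In particular, elements of $\cK_n$ have integral Pontryagin numbers.

Since $M_1=-24\delta$ with $\delta\in\cK_{24}$, we have $24~|~\Ah(M_1,E)$. For the signature there are two formulas (see \cite[Appendix A]{HH}):
\[
\Sig(\delta,E)=\Big\langle\Ah\cdot\prod_{i=1}^{12}\sqrt{4+u_i}\cdot{\rm ch}(E),\delta\Big\rangle
=\Big\langle\prod_i\frac{z_i}{\tanh z_i}\cdot{\rm ch}(\psi^2E),\delta\Big\rangle ,
\]
where $\psi^2$ is the Adams operation. The first lies in $\Z[\frac12]$. The second lies in $\Z_{(2)}$, since $z/\tanh z$ and $e^{2z}$ have $2$-integral coefficients. So $24~|~\Sig(M_1,E)$.

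Let $x\in\cK_{24}$. By the matrix of (\ref{kappa}) in \cite[Theorem 1]{HH}, subtracting integral multiples of $M_2$, $\delta$ and $M_3$ reduces $x$ to $tM_4$ with $t\in\Q$. The numbers $(p_2^3,p_3^2,p_2p_4,p_6)$ of $M_4$ are $(3888,200,2868,1958)$ by \cite[Theorem 2.1]{HH}. Hence
\[
\Big\langle\Ah\cdot\sum_iu_i^5,M_4\Big\rangle=\tfrac5{12}\langle-2p_2^3+3p_3^2+6p_2p_4-6p_6,M_4\rangle=-715 .
\]
Both $715t$ and $3888t$ are integers, so $t\in\Z$. Thus $\cK_{24}=\cL_{24}+\Z\delta=\cI_{24}$.
\end{proof}

\section{$\delta\in\cI_{24}$ and $\lambda\in\cK_{40}$}\label{classsec}
In this section we prove Proposition \ref{classprop}. Let $s_k=\sum z_i^{2k}$. For $k\geq2$ define $C_k\in\Omega_{4k}^\Q$ by requiring that $s_k(C_k)=2k(2k-1)$ and that all products of two or more power sums vanish on $C_k$. For an odd series $h(z)=z+\cdots$, let $\varphi_h$ be the genus of the class $\prod z_i/h(z_i)$. Taking logarithms gives
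\begin{equation}\label{genuseq}
-(\log h)''=z^{-2}+{\rm constant}+\sum_{k\geq2}\varphi_h(C_k)z^{2k-2}.
\end{equation}
In particular $W(240C_2)=E_4$ and $W(-6048C_3)=E_6$.

As in Ando-Hopkins-Strickland \cite{AHS}, the bundle $\prod_{i=1}^3(L_i-1)$ gives a map $\phi:(\mathbb CP^\infty)^3\to BU\langle6\rangle\to BString$. With $x_i=c_1(L_i)$,
\begin{equation}\label{phieq}
\phi^*s_k=\sum_{a,b,c\geq1}\binom{2k}{a,b,c}x_1^ax_2^bx_3^c .
\end{equation}
On $\mathbb CP^\infty\times S^2\times S^2$ this is $2k(2k-1)x_1^{2k-2}x_2x_3$, and products of power sums vanish. So $C_k$ has the characteristic numbers of the cycle $\mathbb CP^{2k-2}\times S^2\times S^2$. Therefore every element of $\Z[C_2,C_3,\dots]$ is $H\Z$-integral.

Next put $u=e^z+e^{-z}-2$, let $g=1+b_1u+b_2u^2+\cdots$ have indeterminate coefficients, and take $h=2\sinh(z/2)g(u)$. Then $x\in\cK_*$ if and only if $\varphi_h(x)\in\Z[b_1,b_2,\dots]$. Write $\log g=\sum\gamma_ku^k/k$. The $\gamma_k$ are integral, and $\gamma_2\equiv\gamma_1^2\bmod2$. From $(du/dz)^2=4u+u^2$ we get
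\begin{equation}\label{heq}
-(\log h)''=u^{-1}-2\gamma_1-\sum_{k\geq1}h_ku^k,\qquad h_k=k\gamma_k+(4k+2)\gamma_{k+1}.
\end{equation}

\subsection{The class $\delta$}
The definition of $M_1$ in \cite[Section 3]{HH} reads $72M_1=(-240C_2)^3+(6048C_3)^2$. So
\begin{equation}\label{deltaeq}
\delta=\frac{(240C_2)^3-(6048C_3)^2}{1728}=8000C_2^3-21168C_3^2 .
\end{equation}
Thus $W(\delta)=\Delta$ and $\delta$ is $H\Z$-integral. Comparing (\ref{genuseq}) with (\ref{heq}) gives
\[
\varphi_h(240C_2)=1-240h_1,\qquad\varphi_h(-6048C_3)=1+504(h_1+12h_2).
\]
Modulo $1728$, the cube of the first is $1-720h_1$ and the square of the second is $1+1008h_1$. These are congruent, so $\delta\in\cI_{24}$.

\subsection{The class $\lambda$}
For an even series $X=z^{-2}+\cdots$ put
\[
r_j(X)=-\tfrac12{\rm Res}_{z=0}\,(dX/dz)^3X^{j-1}dz .
\]
Adding a constant $a$ to $X$ changes $(r_1,r_2,r_3)$ to $(r_1,\,r_2+ar_1,\,r_3+2ar_2+a^2r_1)$, and so preserves $r_2^2-r_1r_3$. Define
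\[
\lambda=\tfrac1{64}(r_2^2-r_1r_3)\Big(z^{-2}+\sum_{k\geq2}C_kz^{2k-2}\Big)\in\Omega^\Q_{40}.
\]

Suppose $X=u^{-1}-\sum_{k\geq1} h_ku^k$, where $u=z^2+\cdots$ satisfies $(du/dz)^2=4u+cu^2$. Changing variables in the residue shows that $r_j$ is the coefficient of $u^{j+3}$ in
\[
(4+cu)\Big(1+\sum kh_ku^{k+1}\Big)^3\Big(1-\sum h_ku^{k+1}\Big)^{j-1}.
\]
Explicitly,
\begin{equation}\label{req}
\begin{split}
r_1&=36h_3+12h_1^2+6ch_2,\\
r_2&=44h_4+12h_1h_2+8ch_3,\\
r_3&=52h_5-16h_1h_3+4h_2^2-8h_1^3+c(10h_4-4h_1h_2).
\end{split}
\end{equation}
Taking $c=0$ and $h_k=-C_{k+1}$ shows that $4\lambda\in\Z[C_2,\dots,C_6]$.

To compute $\varphi_h(\lambda)$, take $c=1$ and the $h_k$ of (\ref{heq}). Then $h_2$ and $h_4$ are even, and modulo $2$
\[
h_1\equiv\gamma_1,\quad h_3\equiv\gamma_3,\quad h_5\equiv\gamma_5,\quad h_2/2\equiv\gamma_1^2+\gamma_3,\quad h_4/2\equiv\gamma_5 .
\]
So $r_1$, $r_2$ and $r_3$ are all divisible by $8$. Hence $\lambda\in\cK_{40}$ and $4\lambda\in\cI_{40}$.

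\subsection{The genus $\psi$}
By (A3), $H_*(tmf;\F_2)=\F_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\dots]$. Its Bockstein homology is $\F_2[\zeta_1^8,\zeta_2^4]$, which is even. On the cycles representing $C_2$ and $C_3$, the top Chern number of $\prod(L_i-1)$ is $\pm3$ and $\pm5$ respectively. So $w_8$ and $w_{12}$ are nonzero there, and under the Thom isomorphism the cycles map to $\zeta_1^8$ and $\zeta_2^4$. It follows that
\[
H_*(tmf;\Z_{(2)})/{\rm torsion}=\Z_{(2)}[W(C_2),W(C_3)].
\]
Consequently, for integers $a,b$, the class $\prod z_i/\sigma(z_i)$ belonging to
\[
\wp=z^{-2}+az^2+bz^4+\tfrac13a^2z^6+\tfrac3{11}abz^8+\cdots
\]
is $2$-integral on $BString$. Let $\psi$ be the genus of the product of the two classes with $(a,b)=(1,0)$ and $(0,1)$. Then $\psi(\cI_*)\subseteq\Z_{(2)}$. By (\ref{genuseq}), $\psi$ sends $C_2,C_3,C_4,C_5$ to $1,1,\frac13,0$. Now (\ref{req}) with $c=0$ gives $r_1=0$ and $r_2=12$, so $\psi(\lambda)=9/4$. This proves Proposition \ref{classprop}.

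\section{$MString$ at the prime $2$}\label{twosec}
In this section we prove Proposition \ref{twoprop}. Everything is $2$-local, homology has coefficients $\F_2$ unless indicated, $Z=Z_2$, and $B=tmf_1(3)$. The plan is to compare $Z$ with $B\wedge Z$. The evenness statement in Step 1 is analogous to Culver's for $BP\langle2\rangle\wedge BP\langle2\rangle$ \cite{Cul}.

\subsection{Step $1$: the Koszul complexes}
For $0\leq m\leq3$ let
\[
\cC_m=H_*Z\otimes\F_2[v_m,\dots,v_2],\qquad d=\sum_{i=m}^2v_iQ_i .
\]
Here $v_i$ has filtration $s=1$ and stem $2^{i+1}-2$, and $\cC_{m+1}=\cC_m/v_m$.

\begin{lemma}\label{koszul}
For $s\geq1$ and $m\leq2$, the group $H^s(\cC_m)$ lies in even stems, and $v_m$ acts injectively on it.
\end{lemma}
\begin{proof}
The second assertion follows from the first and the exact sequence
\begin{equation}\label{les}
H^s(\cC_{m+1})\longrightarrow H^s(\cC_m)\xrightarrow{v_m}H^{s+1}(\cC_m),
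\end{equation}
whose first map changes the parity of the stem.

As a module over $Q_0,Q_1,Q_2$, the group $H^*Z$ is a sum of even shifts of $H^*BString$. Filter the latter by powers of the augmentation ideal. This filtration is finite in each degree, so it suffices to prove evenness with $H_*Z$ replaced by the dual of the associated graded algebra $G$. By (A4), $G=\F_2[w_k:\nu(k-1)\geq3]$, where $\nu$ is the binary digit sum.

Modulo decomposables $Q_iw_k=(k+1)w_{k+2^{i+1}-1}$. For $i\leq2$, every odd generator $w_{2l+1}$ is $Q_i$ of an even generator of $G$. Indeed $\nu(l)\geq3$, so $l>2^i$ and
\[
\nu(2(l-2^i)+1)=\nu(l-2^i)+1\geq\nu(l)\geq3 .
\]
Hence $(G,Q_i)$ is a tensor product of complexes $\F_2[w,Q_iw]$, with homology $\F_2[w^2]$, and of polynomial rings on even generators killed by $Q_i$. Grade $G$ by the number $j$ of odd factors. The $Q_i$ are homogeneous for this grading, and their homology lies in $j=0$.

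We show, by downward induction on $m$, that for the dual of $G$ the group $H^s(\cC_m)$ lies in $j=0$ when $s\geq1$. For $m=3$ it is zero. The first map of (\ref{les}) lowers $j$ by one, so it vanishes by induction. Thus $H^s(\cC_m)$ embeds in $H(v_m^{-1}\cC_m)$. Filter $v_m^{-1}\cC_m$ by powers of $(v_{m+1},\dots,v_2)$. The filtration is finite in each bidegree, since these elements have larger stem than $v_m$. The associated graded differential is $v_mQ_m$, whose homology lies in $j=0$. This completes the induction, and the part $j=0$ is even.
\end{proof}

\subsection{Step $2$: the Adams spectral sequences}
The Adams $E_2$-term of $B\wedge Z$ is $E:=H(\cC_0)$. Let $E(Z)$ be that of $Z$.

\begin{lemma}\label{split}
The map $E(Z)\to E$ has a $v_0$-linear retraction, and both spectral sequences collapse.
\end{lemma}
\begin{proof}
By (A4) there is a unital comodule map $H_*tmf\to H_*\MS$. Using the product of $\MS$, we obtain a comodule retraction of $H_*Z\to H_*(tmf\wedge Z)$. The spectrum $tmf\wedge Z\simeq B\wedge\MS\wedge DX_2$ is a $B$-module, so it is a retract of $B\wedge tmf\wedge Z$. The composite $Z\to B\wedge tmf\wedge Z$ factors through $B\wedge Z$, which gives the retraction.

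By Lemma \ref{koszul}, a differential on an even class of $E$ has zero target. An odd class is killed by $v_0$, whereas $v_0$ is injective on its possible targets. So the spectral sequence of $B\wedge Z$ collapses, and by injectivity so does that of $Z$.
\end{proof}

\begin{lemma}\label{divide}
Let $\bar y\in v_0^{-1}E$ have filtration $s\geq0$. If $v_1\bar y$ comes from $E$, then so does $\bar y$.
\end{lemma}
\begin{proof}
Take the least $l\geq0$ such that $v_0^l\bar y$ comes from some $a\in E^{s+l}$, and suppose $l\geq1$. In positive filtration $E$ embeds in $v_0^{-1}E$, so $v_1a\in v_0E$. The image of $a$ in $H^{s+l}(\cC_1)$ is then killed by $v_1$, and is zero by Lemma \ref{koszul}. Hence $a\in v_0E$, contradicting the choice of $l$.
\end{proof}

\subsection{Step $3$: the two integrality conditions}
For $Y=Z$ or $B\wedge Z$, let $F^s\subseteq\pi_*Y\otimes\Q$ consist of the elements $2^{-k}a$ with $k\geq0$ and $a\in\pi_*Y$ of Adams filtration at least $s+k$. Then $F^s=2^sF^0$. By Lemma \ref{split}, the associated graded group is $v_0^{-1}E(Z)$ or $v_0^{-1}E$ respectively.

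\begin{lemma}\label{conditions}
Let $y\in\pi_nZ\otimes\Q$.
\begin{enumerate}
\item $y$ is $H\Z$-integral if and only if $y\in F^0$.
\item If $y$ is $K$-integral, then $v_1^ky$ comes from $B_*Z$ for some $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A class of Adams filtration $k$ has integral Hurewicz image divisible by $2^k$. This gives one direction. For the other, let $S^{\langle k\rangle}\to S$ be the $k$-th stage of a minimal Adams resolution of the sphere. It is multiplication by $2^k$ on $\pi_0=\Z_{(2)}$. By the Adams vanishing line, the connectivity of $S^{\langle k\rangle}\to H\Z_{(2)}$ tends to infinity with $k$. So $\pi_n(S^{\langle k\rangle}\wedge Z)=H_n(Z;\Z_{(2)})$ for large $k$. An integral homology class representing $y$ therefore gives an element of $\pi_nZ$ of filtration at least $k$ which represents $2^ky$.

(2) The image of $y$ in $\pi_n(Z;\Q/\Z)$ comes from a class $w\in\pi_nY$, with $Y$ finite, whose image in $K_*Y$ is zero. The Hurewicz image of $w$ generates a subcomodule $BP_*w\subseteq BP_*Y$. By Landweber's exact functor theorem $K_*\otimes_{BP_*}BP_*w=0$. By his filtration theorem, $BP_*w$ has a finite filtration with quotients $BP_*/(2,v_1,\dots,v_{i-1})$, up to suspension \cite{Lan}. Exactness forces every $i$ to be at least $2$. So a power of $v_1$ kills $w$. Now apply $BP\to B$.
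\end{proof}

\begin{proof}[Proof of Proposition \ref{twoprop}]
Let $y\in F^s\subseteq\pi_nZ\otimes\Q$ be $K$-integral, with $s\geq0$ and leading term $\bar y\in v_0^{-1}E^s(Z)$. By Lemma \ref{conditions}(2), $v_1^ky$ is represented by some $b\in B_*Z$. Increasing $k$, we may assume that $b$ has positive Adams filtration. Since $v_0$ is injective in positive filtration and $v_1^ky\in F^{s+k}$, the class $b$ has Adams filtration at least $s+k$. Thus $v_1^k\bar y$ comes from $E$.

By Lemma \ref{divide}, $\bar y$ comes from $E$. By Lemma \ref{split}, it comes from a permanent cycle in $E(Z)$. So subtracting an integral class moves $y$ into $F^{s+1}$, and the difference is still $K$-integral.

If $y$ is also $H\Z$-integral, Lemma \ref{conditions}(1) lets us start this process at $s=0$. The same lemma shows that $F^0$ is finitely generated in degree $n$. Hence $F^s=2^sF^0$ consists of integral classes for large $s$, and $y$ is integral.
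\end{proof}

\section{$MString$ at the prime $3$}\label{threesec}
In this section we prove Proposition \ref{threeprop}. Everything is $3$-local, and homology has coefficients $\F_3$. We adapt the strategy of Anderson-Brown-Peterson \cite{ABP} for $MSpin$: define a map by characteristic classes and test it on Margolis homology.

\subsection{The functor $\Phi$}
Let $I_n=(3,v_1,\dots,v_{n-1})$ and $\Gamma=BP_*BP/I_2$. Modulo $I_2$ the formal group law is additive below degree $9$. So the strict isomorphisms $x+_Fax^3$ with $a^3=0$ compose by adding the parameters $a$. Hence $\Gamma_0=\Gamma/(t_1^3,t_2,t_3,\dots)$ is a quotient Hopf algebroid in which $t_1$ is primitive. On any $\Gamma$-comodule, the coefficient of $t_1$ in the coaction is thus an operator $\partial$ of degree $-4$ with $\partial^3=0$. It is a derivation on comodule algebras. On ordinary homology it is dual to $\pm P^1$.

A graded $\F_3[\partial]/\partial^3$-module is a sum of cyclic modules $V_1,V_2,V_3$ of dimensions $1,2,3$, of which $V_3$ is free. All our modules are bounded below and of finite type. Put
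\[
\Phi V=\frac{\ker\partial}{\ker\partial\cap\im\partial}\ \oplus\ \frac{\ker\partial^2}{\ker\partial+\im\partial}.
\]
Call the first summand even and the second odd, and lower degrees in the second by $2$. So $\Phi V$ has an even generator for each summand $V_1$, and an odd generator at the middle degree of each summand $V_2$.

This is the usual semisimplification functor. Since $V_2\otimes V_2=\wedge^2V_2\oplus S^2V_2=V_1\oplus V_3$, it is a symmetric monoidal functor to super vector spaces. A map inducing an isomorphism on $\Phi$ is an isomorphism between the non-free parts, and hence an isomorphism on Tate cohomology. We use the same notation for cohomology with the operator $P^1$. The functor $\Phi$ commutes with duality.

Let $a$ generate $V_2$ or $V_3$. In the symmetric algebra of this module, let $S(a)$ be the span of the monomials $a^i(\partial a)^j(\partial^2a)^k$ with $i\leq2$. The symmetric algebra is $\F_3[a^3]\otimes S(a)$, and
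\begin{equation}\label{Seq}
S(a)\cong\begin{cases}V_1\oplus V_2\oplus{\rm free}&\text{if $a$ generates $V_2$},\\ V_1\oplus{\rm free}&\text{if $a$ generates $V_3$}.\end{cases}
\end{equation}
In the first case the part of each polynomial degree at least $2$ is a copy of $V_3$. The second case follows by induction on polynomial degree, since dividing by $\partial^2a$ gives the first. In particular $(\partial a)^3\in\im\partial^2$. By universality this holds for any element $a$ of a commutative algebra with such a derivation.

\subsection{Step $1$: the cohomology of $BString$}
Put $H^*=H^*BString$ and $H=H_*\MS$. They are dual as modules, because the Thom class satisfies $P^1U=p_1U=0$. In Steps 1--3, characteristic classes are those of the universal bundle unless stated otherwise.

We recall the structure of $H^*$ (cf. \cite{HR}). In the fibration $K(\Z,3)\to BString\to BSpin$, the exterior generators of the cohomology of the fibre transgress to $\pm s_{(3^n+1)/2}$ for $n\geq0$. These classes are indecomposable. So they vanish in $H^*$, and $H^*$ is polynomial on
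\begin{itemize}
\item the $p_j$ with $2j-1$ not a power of $3$;
\item classes $\theta_n$ of degree $2(3^n+1)$ for $n\geq1$, which restrict to the polynomial generators of $H^*K(\Z,3)$.
\end{itemize}
We may take $\theta_1=p_2/6$ and $\theta_{n+1}=P^{3^n}\theta_n$. Then
\[
P^1\theta_{n+1}=P^{3^n+1}\theta_n=\theta_n^3,\qquad P^1p_j=(j+1)p_{j+1}\quad(j\geq1).
\]
On $\mathbb CP^\infty\times S^2\times S^2$ the map $\phi^*$ kills decomposables and sends $\theta_1$ to $-x_1^2x_2x_3$. Hence $P^1\theta_1$ and $P^1P^1\theta_1$ are indecomposable, and $P^1\theta_1=\pm p_3$.

For $n\geq3$ put $m=(3^{n-1}-1)/2$ and
\[
\chi_n=e_3(z_1^{2m},z_2^{2m},\dots)=(s_m^3-3s_ms_{2m}+2s_{3m})/6 .
\]
This is $\pm p_{3m}$ modulo decomposables. In $H^*$ we have $s_{m+1}=s_{3m+2}=0$ and $s_{2m+1}=s_1^{3^{n-1}}=0$. Therefore
\begin{equation}\label{chieq}
\begin{split}
P^1\chi_n&=m(s_{m+1}s_m^2-s_{m+1}s_{2m}-2s_{2m+1}s_m+2s_{3m+1})=-s_{(3^n-1)/2},\\
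P^1P^1\chi_n&=0 .
\end{split}
\end{equation}

For $j\geq2$ let $\pi_j=\chi_n$ if $2j+1=3^{n-1}$, and let $\pi_j=p_{3j}$ otherwise. The formulas above show that multiplication is an isomorphism of $P^1$-modules
\[
H^*\cong\bigotimes_{n\geq1}S(\theta_n)\otimes\bigotimes_{j\geq2}\big(\F_3[\pi_j^3]\otimes S(\pi_j)\big).
\]
The class $p_3$ and the $p_a$ with $3\nmid a$ lie in $\im P^1$, so their cubes vanish in $\Phi H^*$. We may thus replace the generators $\pi_j^3$ by $p_{3j}^3$, and (\ref{Seq}) gives
\begin{equation}\label{PhiH}
\Phi H^*=\F_3[p_{3j}^3:j\geq2]\otimes\Lambda[\theta_n:n\geq2]\otimes\Lambda[\chi_n:n\geq3].
\end{equation}

Let $q_J$ be the class $\prod_{j\in J}p_{3j}^3$ of the negative of the universal bundle, that is, the tangential class. Applying the inversion of $BString$ to (\ref{PhiH}), we see that the $q_J$ are linearly independent in $\Phi H^*$.

\subsection{Step $2$: the Brown-Peterson homology of $MString$}
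Let $N_n=BP_*\MS/I_n$ for $n\geq2$, and $N=N_2$. Since $BP_*\MS$ is free over $BP_*$, the element $v_n$ acts injectively on $N_n$, and $N_n=H$ below the degree of $v_n$. The next lemma is related to the Hopf ring relations used in \cite{Hov,McT}.

\begin{lemma}\label{vnlemma}
For $n\geq2$ there is $y_n\in N_n$ with $\partial^2y_n=\pm v_n$ whose image in $H_*MSpin$ is zero.
\end{lemma}
\begin{proof}
The quotient of $H^*$ by the Pontryagin classes is $\F_3[\theta_1,\theta_2,\dots]$. In it, $\theta_n$ and $\theta_{n-1}^3$ span a direct summand, complementary to the span of the other monomials. Take the element of $H$ dual to $\theta_{n-1}^3$ in the monomial basis of this quotient, and lift it to $y_n\in N_n$. Then $y_n$ and $y=\partial y_n$ map to zero in $H_*MSpin$. The image of $y$ in $H$ is dual to $\pm\theta_n$, and that of $\partial y$ is zero. For degree reasons $\partial y=cv_n$ with $c\in\F_3$.

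Likewise the image of $y$ in $BP_*MSpin/I_n$ is $v_nb$ for some $b\in H_4MSpin$. Since $\partial:H_4MSpin\to H_0MSpin$ is bijective, it suffices to show that this image is nonzero.

Put $q=3^n$. The class $\eta=s_{(q+1)/2}/3$ is integral and primitive on $BString$. It is nonzero mod $3$, by the term $(a,b,c)=(1,q/3,2q/3)$ of (\ref{phieq}). A nonzero primitive whose degree is prime to $3$ is indecomposable. So $\langle\eta U,y\rangle\neq0$ in $\F_3$.

Let $t(z)$ be the exponential of the formal group law of $BP$, and consider $\sum t(z_i)^2\in BP^4BSpin$. Reduce coefficients to $\Z_{(3)}[v_n]/v_n^2$, sending the other Hazewinkel generators to zero. Then $t(z)=z-v_nz^q/3$. On $BString$, whose cohomology is torsion free, the class becomes
\[
s_1-\tfrac23v_ns_{(q+1)/2}=-2v_n\eta .
\]
So its product with the $BP$ Thom class pairs nontrivially with $y$ modulo $I_n$. This product is defined on $MSpin$, hence $b\neq0$.
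\end{proof}

\begin{lemma}\label{Nlemma}
The graded space $\Phi N$ has the same dimensions as $\F_3[p_{3j}^3:j\geq2]\otimes\Lambda[\chi_n:n\geq3]$. There are homogeneous elements $c_J\in N$, and $a_n\in N$ for $n\geq3$, such that
\[
\partial c_J=0,\quad\langle q_{J'}U,c_J\rangle=\delta_{JJ'},\qquad\partial^2a_n=0,\quad\langle s_{(3^n-1)/2}U,a_n\rangle\neq0 .
\]
\end{lemma}
\begin{proof}
The element $y_n$ generates a copy of $V_3$ in $N_n$ with socle $v_n$, and a copy of $V_2$ in $N_{n+1}$. Multiplication gives an exact sequence
\[
0\longrightarrow N_n\otimes V_3\longrightarrow N_n\oplus(N_n\otimes V_2)\longrightarrow N_{n+1}\longrightarrow0 .
\]
The first term is free, hence injective. So $\Phi N_{n+1}=\Phi N_n\otimes\Lambda[\tau_n]$, where $\tau_n$ is the class of $y_n$. Letting $n$ grow, we get
\[
\Phi H=\Phi N\otimes\Lambda[\tau_2,\tau_3,\dots].
\]
The class $\tau_n$ has the same degree as the class of $\theta_n$ in (\ref{PhiH}). This gives the dimensions.

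The $\tau_n$ map to zero in $\Phi H_*MSpin$, so $\Phi N$ and $\Phi H$ have the same image there. The classes $q_J$ and the pairs $(\chi_n,P^1\chi_n)$ define a module map from $H_*MSpin$ to $\bigoplus_JV_1\oplus\bigoplus_{n\geq3}V_2$. By Step 1, its composite with $H\to H_*MSpin$ is onto on $\Phi$. Hence its composite with $N\to H_*MSpin$ is onto on $\Phi$ as well. This provides $c_J$ and $a_n$.
\end{proof}

\subsection{Step $3$: the Brown-Peterson homology of $tmf$}
Let $N'=BP_*tmf/I_2$. By (A5) it is polynomial on generators of degrees $8$, $12$, and $2(3^n-1)$ for $n\geq2$.

\begin{lemma}\label{tmflemma}
$\Phi N'$ is the exterior algebra $\Lambda$ on the images of the $a_n$, $n\geq3$.
\end{lemma}
\begin{proof}
We keep the names of elements of $N$ for their images in $N'$. Since $P^1P^1\theta_1\neq0$, there is $a_2\in N$ of degree $16$ with $\partial^2a_2\neq0$. By (A2), $\partial^2a_2$ stays nonzero in $N'$. The only decomposable line in degree $16$ is killed by $\partial$. So $\partial^2a_2$, $\partial a_2$ and $a_2$ are the first three polynomial generators of $N'$.

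The Thom class gives ring maps $N\to N'\to\F_3[\xi_1,\xi_2,\dots]$ to the dual Steenrod algebra. In the image of $a\in N$, the coefficient of $\xi_n$ is $\langle s_{(3^n-1)/2}U,a\rangle$, and that of $\xi_{n-1}^3$ is $\langle\chi_nU,a\rangle$. So for $n\geq3$ the element $a_n$ is a polynomial generator of $N'$. By (\ref{chieq}), the image of $\partial a_n$ contains $\xi_{n-1}^3$. Hence
\[
\partial a_n=\pm a_{n-1}^3+(\text{terms of lower degree in }a_{n-1}),
\]
where only generators up to $a_{n-1}$ occur. Comparing leading monomials gives $N'\cong\bigotimes_{n\geq2}S(a_n)$. Now apply (\ref{Seq}).
\end{proof}

\subsection{Step $4$: the twisted Witten genera}
By (A5), the formal group of $BP\wedge tmf$ is that of a Weierstrass curve $y^2=x^3+\cdots$. The even function $y^{-2}$ on it has integral coefficients. In terms of the logarithm $z$ it is $\omega(z)$. So, for indeterminates $\rho_k$ of degree $12k$, the tangential class
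\[
\prod_i\big(1+\rho_1\omega(z_i)+\rho_2\omega(z_i)^2+\cdots\big)
\]
has coefficients in $(BP\wedge tmf)^*BSpin$. Twisting the orientation $\MS\to tmf$ by it gives a $BP_*$-linear map
\[
F:BP_*\MS\longrightarrow BP_*tmf\otimes\Z[\rho_1,\rho_2,\dots].
\]
Rationally $F$ is the $BP_*$-linear extension of a genus $\Omega_*^\Q\to\Q[E_4,E_6,\rho_1,\rho_2,\dots]$. The target of $F$ is torsion free, so $F$ is a map of comodule algebras, with trivial coaction on the $\rho_k$.

The coefficients of the monomials in the $\rho_k$ are the monomial symmetric functions of the $\omega(z_i)$. So $\prod_{j\in J}e_{3j}$ defines a functional $\ell_J$ on $\Z[\rho_1,\rho_2,\dots]$. Put $f_J=(1\otimes\ell_J)F$ and $f=(f_J)$. Then $f_J$ extends $W_J$. Since $e_{3j}(z_1^6,z_2^6,\dots)\equiv p_{3j}^3\bmod3$, the composite of $f_J$ with the augmentation $N'\to\F_3$ is evaluation of $q_JU$.

\begin{lemma}\label{Phiiso}
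The map $f:N\to\bigoplus_J\Sigma^{36|J|}N'$ is an isomorphism on $\Phi$.
\end{lemma}
\begin{proof}
Let $\mathfrak n$ be the augmentation ideal of $\Lambda$. The ring map $\Phi F:\Phi N\to\Lambda[\rho_1,\rho_2,\dots]$ sends $a_n$ to $a_n$ plus terms whose $\Lambda$-factor is odd and of smaller degree. Let $a\in\Phi N$ be a product of $r$ distinct classes $a_n$. Modulo $\mathfrak n^{r+1}$, the element $\Phi f(c_Ja)$ is then $a$ in the summand $J$, plus terms whose $\Lambda$-factor lies in $\mathfrak n^r$ and has smaller degree than $a$. By this triangular form, $\Phi f$ is onto. By Lemmas \ref{Nlemma} and \ref{tmflemma}, its source and target have the same finite dimension in each degree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{threeprop}]
The cell structure of $X_3$ gives an exact sequence
\[
0\to BP_*\to BP_*X_3\to\Sigma^4BP_*X_3\to\Sigma^{12}BP_*\to0 .
\]
Its class restricts to the periodicity class of $\F_3[\partial]/\partial^3$, and so is $\pm\beta$. Tensor the sequence with $BP_*\MS$. The middle terms have no higher $\Ext$ by (A1). This proves the assertion on multiplication by $\beta$.

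Let $Q$ be the mapping cone of $f$, a complex of comodules on whose terms $(3,v_1)$ is regular. We must show $\EE(Q)=0$. Give bidegree $(s,t)$ the \emph{weight} $t-6s$, so that $\beta$ has weight $0$. The cohomology of $\F_3[\xi_1,\xi_2,\dots]$ vanishes below weight $-2$, because in the May spectral sequence the only generator of negative weight is the exterior class $h_{1,0}$. Filtering by degree, we see that $\EE(Q/3)$ and $\EE(Q/I_2)$ are bounded below in weight.

Let $\cD=\Gamma\,\square_{\Gamma_0}\,BP_*/I_2$. We have $\Gamma=\cD\oplus\cD t_1\oplus\cD t_1^2$. So $\cD$ is free over $BP_*/I_2$ on $1$ and on generators of degree at least $12$. By change of rings \cite[Appendix A1]{Rav}, $\EE(\cD\otimes Q/I_2)$ is the Tate cohomology of $Q/I_2$ over $\F_3[\partial]/\partial^3$. This vanishes by Lemma \ref{Phiiso}. With $\overline\cD$ the cokernel of the unit of $\cD$, we get
\[
\EE^{s,t}(Q/I_2)\cong\EE^{s-1,t}(\overline\cD\otimes Q/I_2).
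\]
Suppose the left side is nonzero, with least weight $w$. Then the right side is nonzero in weight $w+6$. But $\overline\cD$ is filtered by copies of $\Sigma^kBP_*/I_2$ with $k\geq12$, so the right side vanishes below weight $w+12$. This contradiction shows $\EE(Q/I_2)=0$.

Now $v_1$ acts bijectively on $\EE(Q/3)$ and raises weight, so $\EE(Q/3)=0$. Then $3$ acts bijectively on $\EE(Q)$. As $3\beta=0$, we conclude that $\EE(Q)=0$.

Finally, $F(\delta)$ is the sum of $\Delta$, an integral multiple of $E_6\rho_1$, and a polynomial of degree $24$ in the $\rho_k$. By (\ref{deltaeq}) this polynomial is $-21168\cdot30^2\rho_1^2$. Both $E_6$ and $3$ act as zero on $\EE(BP_*tmf)$. Since $F$ is multiplicative, $f$ takes multiplication by $\delta$ to multiplication by $\Delta$ on $\EE$.
\end{proof}

\appendix
\section{Known results on $MString$ and $tmf$}\label{app}
\begin{enumerate}
\item[(A1)] (Hovey-Ravenel \cite{HR}.) Let $X_3=S^0\cup e^4\cup e^8$ be the $3$-local complex with $P^1P^1\neq0$, and let $X_p$ be the $p$-local sphere for $p\geq5$. For odd $p$, the spectrum $MString\wedge X_p$ is a wedge of suspensions of $BP$ \cite[Corollary 2.2]{HR}. The $3$-torsion of $\Omega_*^{String}$ is killed by $3$.

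\item[(A2)] (Ando-Hopkins-Rezk \cite{AHR}; see also \cite{Hill}.) The Witten genus is induced by a ring map $MString\to tmf$, which is $15$-connected.

\item[(A3)] (Hopkins-Mahowald; Mathew \cite{Mat}, Lawson-Naumann \cite{LN}.) At the prime $2$, $H^*tmf=\mathcal A/\!/\mathcal A(2)$. There is a complex $X_2=DA(1)$ with eight even cells such that $tmf\wedge X_2\simeq tmf_1(3)$. The ring spectrum $tmf_1(3)$ receives a ring map from $BP$. Its homotopy is $\Z_{(2)}[v_1,v_2]$ and its cohomology is $\mathcal A/\!/E(Q_0,Q_1,Q_2)$.

\item[(A4)] (Stong \cite{St63}, Bahri-Mahowald \cite{BM}.) The ring $H^*(BString;\F_2)$ is polynomial on the $w_k$ for which $k-1$ has binary digit sum at least $3$. The submodule $\mathcal A\cdot U\cong\mathcal A/\!/\mathcal A(2)$ is a direct summand of $H^*(MString;\F_2)$.

\item[(A5)] (Mathew \cite{Mat}, Bauer \cite{Bau}.) The ring $MU_*tmf$ classifies Weierstrass curves with a coordinate on the formal group. In particular, at the prime $3$ the ring $BP_*tmf$ is polynomial over $\Z_{(3)}$ on $v_1$ and on generators of degrees $8$, $12$, and $2(3^n-1)$ for $n\geq2$. The ring $\Ext^0(BP_*tmf)$ consists of the $3$-integral modular forms, and
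\[
\beta^{-1}\Ext(BP_*tmf)=\F_3[\Delta,\beta^{\pm1}]\otimes\Lambda[\alpha],
\]
with $E_4$ and $E_6$ mapping to zero. The Adams-Novikov differentials are generated by $d_5\Delta=\pm\alpha\beta^2$ and $d_9(\alpha\Delta^2)=\pm\beta^5$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ABP} D. W. Anderson, E. H. Brown and F. P. Peterson, \emph{The structure of the Spin cobordism ring}, Ann. of Math. 86 (1967).
\bibitem{AH} D. W. Anderson and L. Hodgkin, \emph{The $K$-theory of Eilenberg-MacLane complexes}, Topology 7 (1968).
\bibitem{AHR} M. Ando, M. J. Hopkins and C. Rezk, \emph{Multiplicative orientations of $KO$-theory and of the spectrum of topological modular forms}, preprint (2010).
\bibitem{AHS} M. Ando, M. J. Hopkins and N. P. Strickland, \emph{Elliptic spectra, the Witten genus and the theorem of the cube}, Invent. Math. 146 (2001).
\bibitem{AS} M. F. Atiyah and G. B. Segal, \emph{Equivariant $K$-theory and completion}, J. Differential Geom. 3 (1969).
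\bibitem{BM} A. P. Bahri and M. E. Mahowald, \emph{A direct summand in $H^*(MO\langle8\rangle,Z_2)$}, Proc. Amer. Math. Soc. 78 (1980).
\bibitem{Bau} T. Bauer, \emph{Computation of the homotopy of the spectrum tmf}, Geom. Topol. Monogr. 13 (2008).
\bibitem{Cul} D. Culver, \emph{On $BP\langle2\rangle$-cooperations}, Algebr. Geom. Topol. 19 (2019).
\bibitem{Dav} D. M. Davis, \emph{The splitting of $BO\langle8\rangle\wedge bo$ and $MO\langle8\rangle\wedge bo$}, Trans. Amer. Math. Soc. 276 (1983).
\bibitem{Dev} S. K. Devalapurkar, \emph{The Ando-Hopkins-Rezk orientation is surjective}, arXiv:1911.10534.
\bibitem{HH} F. Han and R. Huang, \emph{On characteristic numbers of $24$ dimensional String manifolds}, arXiv:2103.11413.
\bibitem{HH2} F. Han and R. Huang, \emph{Elliptic genus and string cobordism at dimension $24$}, arXiv:2110.11022.
\bibitem{Hat} A. Hattori, \emph{Integral characteristic numbers for weakly almost complex manifolds}, Topology 5 (1966).
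\bibitem{Hill} M. A. Hill, \emph{The String bordism of $BE_8$ and $BE_8\times BE_8$ through dimension $14$}, Illinois J. Math. 53 (2009).
\bibitem{Hov} M. Hovey, \emph{The homotopy of $MString$ and $MU\langle6\rangle$ at large primes}, Algebr. Geom. Topol. 8 (2008).
\bibitem{HR} M. Hovey and D. C. Ravenel, \emph{The $7$-connected cobordism ring at $p=3$}, Trans. Amer. Math. Soc. 347 (1995).
\bibitem{Lan} P. S. Landweber, \emph{Homological properties of comodules over $MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. 98 (1976).
\bibitem{LS} G. Laures and B. Schuster, \emph{Towards a splitting of the $K(2)$-local string bordism spectrum}, Proc. Amer. Math. Soc. 147 (2019).
\bibitem{LN} T. Lawson and N. Naumann, \emph{Strictly commutative realizations of diagrams over the Steenrod algebra and topological modular forms at the prime $2$}, Int. Math. Res. Not. (2014).
\bibitem{LMR} V. Lorman, C. McTague and D. C. Ravenel, \emph{String cobordism at the prime $3$}, slides, UCLA Topology Seminar (2021).
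\bibitem{MH} M. Mahowald and M. J. Hopkins, \emph{The structure of $24$ dimensional manifolds having normal bundles which lift to $BO[8]$}, Contemp. Math. 293 (2002).
\bibitem{Mat} A. Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. 18 (2016).
\bibitem{McT} C. McTague, \emph{The Cayley plane and String bordism}, Geom. Topol. 18 (2014).
\bibitem{Rav} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.
\bibitem{St63} R. E. Stong, \emph{Determination of $H^*(BO(k,\dots,\infty),Z_2)$ and $H^*(BU(k,\dots,\infty),Z_2)$}, Trans. Amer. Math. Soc. 107 (1963).
\bibitem{St66} R. E. Stong, \emph{Relations among characteristic numbers I, II}, Topology 4 (1965) and 5 (1966).
\bibitem{Tok} L. Tokic, \emph{$K(2)$-local splittings of finite Galois extensions of $MU\langle6\rangle$ and $MString$}, arXiv:2411.16280.
\bibitem{WW} T. Wu and Y. Wang, \emph{Mod $3$ congruence families for twisted signatures of string manifolds in dimensions up to twenty-eight}, arXiv:2610.21959.
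\end{thebibliography}

\end{document}
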